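\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\vec p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ap}{\alpha_{\vec p}}

\begin{document}

\title[Moser-Trudinger inequalities with mixed norms]{Sharp Moser-Trudinger inequalities with mixed norms and their maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moser's inequality gives the exact exponential integrability of functions whose gradient lies in $L^N(\R^N)$. We solve the corresponding problem for the mixed-norm spaces $L^{\p}$ of Benedek and Panzone. Let $1<p_1,\dots,p_N<\infty$, $\sum 1/p_i=1$ and $q=p_N$. We find an explicit constant $\ap$ such that
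\[
\int_\Omega \exp\big(\ap|u|^{q/(q-1)}\big)\,dx\le C|\Omega|
\]
for every open set $\Omega$ of finite measure and every $u$ with zero boundary values and $\|\nabla u\|_{L^{\p}}\le1$, and we show that $\ap$ cannot be increased. We also obtain the sharp inequalities with the weight $|x|^{-t}$ and on the whole space. When $p_N$ is the largest exponent, we prove that the critical inequality has a maximizer on every bounded Lipschitz domain. This extends the theorems of Carleson--Chang, Flucher and Lin. The existence proof uses neither the P\'olya--Szeg\H{o} inequality nor the Euler--Lagrange equation.
\end{abstract}

\maketitle

\section{Introduction and main results}

The aim of this paper is to determine the best constants in the Moser-Trudinger inequalities when the gradient is integrated with a different exponent in each variable, and to study whether the corresponding supremum is attained.

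We begin with the classical case. Functions in $W^{1,N}_0(\Omega)$ need not be bounded, but they are exponentially integrable, as Yudovich, Pohozaev and Trudinger showed (see \cite{Tr}). The sharp form is due to Moser \cite{Mo} for $t=0$ and to Adimurthi and Sandeep \cite{AS} for $t>0$. We write $\omega_{N-1}$ for the area of the unit sphere, $\alpha_N=N\omega_{N-1}^{1/(N-1)}$, and $r'=r/(r-1)$.

\begin{thmA}
Let $N\ge2$, $0\le t<N$, and let $\Omega\subset\R^N$ be a bounded domain containing the origin. Then
\[
\sup_{u\in W_0^{1,N}(\Omega),\ \|\nabla u\|_N\le1}\int_\Omega e^{\alpha|u|^{N'}}\frac{dx}{|x|^t}<\infty
\]
if and only if $\alpha\le(1-t/N)\alpha_N$.
\end{thmA}

On the whole space, Ruf \cite{Ru} and Li and Ruf \cite{LR} treated $t=0$, and Adimurthi and Yang \cite{AY} added the weight.

\begin{thmB}
Let $N\ge 2$, $0\le t<N$ and $\alpha>0$. Then
\[
\sup_{\|\nabla u\|_N^N+\|u\|_N^N\le1}\int_{\R^N}\sum_{j\ge N-1}\frac{(\alpha|u|^{N'})^j}{j!}\frac{dx}{|x|^t}<\infty
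\]
if and only if $\alpha\le(1-t/N)\alpha_N$.
\end{thmB}

Compactness is lost at the critical constant. Even so, Carleson and Chang \cite{CC} found a maximizer on the ball. Flucher \cite{Fl} extended this to planar domains and Lin \cite{Lin} to all dimensions.

\begin{thmC}
If $\Omega$ is a smooth bounded domain, $t=0$ and $\alpha=\alpha_N$, then the supremum in Theorem A is attained.
\end{thmC}

For $\p=(p_1,\dots,p_N)$, the mixed norm of Benedek and Panzone \cite{BP} is
\[
\|f\|_{\p}=\Big\|\cdots\big\|\,\|f\|_{L^{p_1}(dx_1)}\big\|_{L^{p_2}(dx_2)}\cdots\Big\|_{L^{p_N}(dx_N)} .
\]
For a vector field we take the norm of its Euclidean length. The Sobolev theorem for these norms goes back to \cite{BP}, and limiting cases were studied by Adams and Bagby \cite{AB}; see also the monograph \cite{BIN}. The quantity $\|\nabla u\|_{\p}$ is invariant under dilations precisely when $\sum1/p_i=1$. The critical exponent $N$ thus becomes a family with $N-1$ parameters.

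What is Moser's constant for this family? Sharp constants are known for gradients in Lorentz spaces \cite{AFT}, for Finsler norms of the gradient \cite{WX}, and for potentials of $L^p$ functions \cite{Ad,FM}. All these results use the invariance of the norm under rearrangement, which fails for $L^{\p}$. To our knowledge the constant has not been determined for any $\p\ne(N,\dots,N)$. We find it for all $\p$.

Throughout the paper we assume
\begin{equation}\label{hyp}
N\ge2,\qquad 1<p_i<\infty,\qquad \sum_{i=1}^N\frac1{p_i}=1,\qquad q:=p_N .
\end{equation}
Let $\sigma_j=\sum_{i\ge j}1/p_i$, and define
\begin{equation}\label{const}
b_j=\frac{\sqrt\pi\,\Gamma(p_j\sigma_{j+1}/2)}{\Gamma(p_j\sigma_j/2)},\qquad
A=2\prod_{j=1}^{N-1}b_j^{\,q/p_j},\qquad
\ap=NA^{\frac1{q-1}} .
\end{equation}
The space $W_0^{1,\p}(\Omega)$ is the completion of $C_c^\infty(\Omega)$ under $\|\nabla u\|_{\p}$. Our first main result is the following.

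\begin{theorem}\label{T1}
Assume \eqref{hyp} and $0\le t<N$. There is $C=C(\p,t)$ such that
\begin{equation}\label{main}
\int_\Omega\exp\Big(\big(1-\tfrac tN\big)\ap|u|^{q'}\Big)\frac{dx}{|x|^t}\le C|\Omega|^{1-\frac tN}
\end{equation}
for every open set $\Omega\subset\R^N$ of finite measure and every $u\in W^{1,\p}_0(\Omega)$ with $\|\nabla u\|_{\p}\le1$. If $0\in\Omega$ and $\ap$ is replaced by a larger number, then the left side is unbounded on this set of functions.
\end{theorem}

When all $p_i=N$, we have $A=\omega_{N-1}$ and recover Theorem A. In the plane, $\p=(p,p')$ gives $q'=p$ and $\ap=2^p\sqrt\pi\,\Gamma(\frac{p-1}2)/\Gamma(\frac p2)$. For example,
\[
\int_\R\Big(\int_\R|\nabla u|^3dx_1\Big)^{1/2}dx_2\le1
\quad\Longrightarrow\quad \int_\Omega e^{16|u|^3}dx\le C|\Omega| ,
\]
and $16$ is the best constant.

The proof follows the scheme of Adams \cite{Ad}, with two changes. First, we represent $u$ by integrating along rays with an angular density adapted to $\p$, in place of the uniform density that produces the Riesz kernel. (Cohn and Lu \cite{CL} used a representation formula with an angular weight on the Heisenberg group.) Second, we replace O'Neil's lemma \cite{ON} by an estimate in which only the norms of the slices $\{x_N=\text{const}\}$ are rearranged.

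The same estimate gives the analogue of Theorem B. Let $W^{1,\p}(\R^N)$ be the completion of $C_c^\infty(\R^N)$ under $\|\nabla u\|_{\p}+\|u\|_{\p}$, and put
\[
\Phi(s)=\sum_{j:\ jq'\ge\max_i p_i}\frac{s^j}{j!}.
\]

\begin{theorem}\label{T2}
Assume \eqref{hyp}, $0\le t<N$ and $\alpha>0$. Then
\[
\sup\Big\{\int_{\R^N}\Phi(\alpha|u|^{q'})\frac{dx}{|x|^t}:\ u\in W^{1,\p}(\R^N),\ \|\nabla u\|_{\p}^q+\|u\|_{\p}^q\le1\Big\}
\]
is finite if and only if $\alpha\le(1-t/N)\ap$.
\end{theorem}

We next turn to maximizers at the critical constant. Set
\[
S=S(\Omega,\p)=\sup\Big\{\int_\Omega e^{\ap|u|^{q'}}dx:\ u\in W_0^{1,\p}(\Omega),\ \|\nabla u\|_{\p}\le1\Big\}.
\]

\begin{theorem}\label{T3}
Assume \eqref{hyp} and $p_N=\max_ip_i$. If $\Omega$ is a bounded Lipschitz domain, then $S$ is attained.
\end{theorem}

This contains Theorem C. The proofs in \cite{CC,Fl,Lin} compute the largest value that a concentrating sequence can reach, and then exceed it with a test function. We do not compute this value. We show that a concentrating sequence stays within bounded distance of truncated logarithms. We then cut out most of the scales on which it is logarithmic and reconnect the two remaining parts by a dilation. This increases the functional by a fixed amount. As with the classical test functions, the gain comes from the region far from the concentration point. The condition $p_N=\max p_i$ is used to bound the cost of the reconnection. We do not settle existence without it, or for $t>0$.

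Section 2 contains the representation formula and the rearrangement estimate. Theorems \ref{T1} and \ref{T2} are proved in Section 3. Section 4 prepares the proof of Theorem \ref{T3}, which occupies Section 5.

\section{Three lemmas}

We write $x=(z,y)$ with $z\in\R^{N-1}$ and $y=x_N$. Let $Y$ and $Y'$ be the mixed-norm spaces on $\R^{N-1}$ with exponents $(p_1,\dots,p_{N-1})$ and $(p_1',\dots,p_{N-1}')$. For a function or vector field $h$ on $\R^N$, we put
\[
[h]=[h](y)=A^{-1/q}\|h(\cdot,y)\|_Y,\qquad\text{so that}\qquad \int_\R[h]^q\,dy=A^{-1}\|h\|_{\p}^q .
\]
The inequalities of H\"older and Young hold for mixed norms, with the usual relation between the exponents in each variable \cite{BP}. The decreasing rearrangement of $|f|$ on $(0,\infty)$ is denoted by $f^*$, and $B_r$ is the ball of radius $r$ about the origin.

Let $r_j=|(x_j,\dots,x_N)|$. For $y\ne0$ define
\[
P_j=b_j^{-1}r_j^{-p_j\sigma_j}r_{j+1}^{p_j\sigma_{j+1}},\qquad P=\prod_{j=1}^{N-1}P_j,\qquad K(x)=-\frac{x}{2|y|}P(x).
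\]
Both $P$ and $|K|$ are even and homogeneous of degree $1-N$. Since $p_j\sigma_j=1+p_j\sigma_{j+1}$, the beta integral gives
\begin{equation}\label{beta}
\int_\R r_j^{-p_j\sigma_j}dx_j=b_j\,r_{j+1}^{-p_j\sigma_{j+1}} .
\end{equation}
Hence $P(\cdot,y)$ is a probability density on $\R^{N-1}$. We introduce the means
\[
M_\eta f=\frac12\sum_{\pm}\int_{\R^{N-1}}f(\eta z,\pm\eta)P(z,1)\,dz\qquad(\eta\ge0).
\]
In particular $M_0f=f(0)$. Finally, let $\ell(x)=\log(1/|x|)$ and $a=\nabla\ell=-x/|x|^2$.

\begin{lemma}\label{L1}
{\rm(i)} For $y\ne0$ and every $h$,
\begin{equation}\label{dual}
[a]^q=\int K\cdot a\,dz=\frac1{2|y|},\qquad \int|K||h|\,dz\le(2|y|)^{-1/q'}[h].
\end{equation}

{\rm(ii)} Fix $\kappa$ sufficiently large, and define $\vec s_\pm$ by $1/s_{\pm,i}=1/p_i'\pm1/\kappa$. There are $C,c>0$ such that, for $\tau,\rho>0$,
\begin{gather}
\|K\one_{|y|<\tau}\|_{\vec s_+}\le C\tau^{N/\kappa},\qquad \|K\one_{|y|\ge2}\|_{\vec s_-}\le C,\label{young}\\
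\|K(\cdot,y)\one_{|z|>\rho}\|_{Y'}\le C|y|^{-1/q'}(|y|/\rho)^c .\label{tail}
\end{gather}

{\rm(iii)} If $0\le\eta'<\eta$ and $f$ is Lipschitz on $\{|y|\le\eta\}$ with bounded support, then
\begin{equation}\label{rep}
M_{\eta'}f-M_\eta f=\int_{\eta'<|y|<\eta}K\cdot\nabla f\,dx .
\end{equation}
\end{lemma}

\begin{proof}
(i) By \eqref{beta},
\[
\|r_j^{-\sigma_j}\|_{L^{p_j}(dx_j)}=b_j^{1/p_j}r_{j+1}^{-\sigma_{j+1}},\qquad
\|r_j^{\sigma_j}P_j\|_{L^{p_j'}(dx_j)}=b_j^{-1/p_j}r_{j+1}^{\sigma_{j+1}} .
\]
We apply these for $j=1,\dots,N-1$, noting that $\sigma_1=1$ and $\sigma_N=1/q$. This gives $\|a\|_Y^q=A/(2|y|)$ and $\|K\|_{Y'}=A^{-1/q}(2|y|)^{-1/q'}$. Also $K\cdot a=P/(2|y|)$, and \eqref{dual} follows.

(ii) On $\{y=1\}$, the function $|K|$ is a constant multiple of a product $\prod_{j<N}r_j^{e_j}$. Successive integration shows that such a product belongs to $L^{(s_1,\dots,s_{N-1})}$ exactly when $\sum_{i\le j}(e_i+1/s_i)<0$ for all $j<N$. By (i) these strict inequalities hold for $s_i=p_i'$, so they survive small changes of the $s_i$ and of $e_1$.

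By homogeneity, the norm of $K(\cdot,y)$ with the first $N-1$ exponents of $\vec s_\pm$ is therefore $C|y|^{-1/q'\pm(N-1)/\kappa}$. Integration in $y$ gives \eqref{young}. Likewise $\||x|^cK(\cdot,y)\|_{Y'}=C|y|^{c-1/q'}$ for small $c>0$, which gives \eqref{tail}.

(iii) Integrate the derivative of $f$ along the rays $s\mapsto s(z,\pm1)$, $\eta'<s<\eta$, average with the density $P(z,1)$, and use the homogeneity of $P$. The integrals converge absolutely by \eqref{dual}, since $[\nabla f]$ is bounded.
\end{proof}

Let $Q=\frac12P\one_{1<|y|<2}$. Since $P\le2|K|$, we have $Q\in L^{(p_1',\dots,p_N')}$, and $(Q*f)(0)=\int_1^2M_\eta f\,d\eta$. Applying \eqref{rep} to the translates of a compactly supported Lipschitz function $u$, we get
\begin{equation}\label{point}
|u|\le|K|*|\nabla u|,\qquad |u-Q*u|\le(|K|\one_{|y|<2})*|\nabla u| .
\end{equation}
We also record that $|x|^{-1}\one_{|x|>\rho}$ and $|z|^{-1}\one_{|z|>\rho}$ are at most $\sqrt2\,|(z,\rho)|^{-1}$. Thus on every slice
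\begin{equation}\label{far}
[a\one_{|x|>\rho}]+\big[|z|^{-1}\one_{|z|>\rho}\big]\le C\rho^{-1/q}.
\end{equation}

The next lemma is our substitute for O'Neil's inequality.

\begin{lemma}\label{L2}
Let $f\ge0$ and $\|f\|_{\p}\le1$. Let $U=(|K|\one_{|y|<2})*f$. If $f$ vanishes outside a set of measure at most $1$, we also allow $U=|K|*f$. Put $F(y)=\|f(\cdot,y)\|_Y$ and
\[
\phi(s)=N^{-1/q}e^{-s/(Nq)}F^*(e^{-s/N}),\qquad T(\xi)=\Big(1-\int_0^\xi\phi^q\,ds\Big)^{1/q}.
\]
Then, for every $\xi\ge0$,
\begin{equation}\label{oneil}
\ap^{1/q'}\,U^*(e^{-\xi})\le\int_0^\xi\phi\,ds+CT(\xi).
\end{equation}
Moreover, with $\tau=e^{-\xi/N}$,
\begin{equation}\label{near}
(|K|\one_{|y|<\tau})*f\le CT(\xi)\quad\text{outside a set of measure at most }\tau^N/2 .
\end{equation}
Here $C$ depends only on $\p$.
\end{lemma}

\begin{proof}
Write $T=T(\xi)$. Since $\int_0^\xi\phi^q=\int_\tau^1(F^*)^q$, the $L^q$ norms of $F^*$ on $(0,\tau)$ and on $(1,\infty)$ are at most $T$. In particular,
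\[
\tau^{1/q}F^*(\tau)\le T,\qquad F^*(2)\le\int_1^2F^*\le T .
\]
Choose sets $E_\tau\subset E_2\subset\R$ of measures $\tau$ and $2$ on which $F$ takes its largest values. Let $f_1,f_2,f_3$ be the parts of $f$ with $y\in E_\tau$, $y\in E_2\setminus E_\tau$ and $y\notin E_2$. Then $\|f_1\|_{\p}\le T$ and $\|f_3\|_{\p}\le T$.

Young's inequality and \eqref{young} give
\[
\|(|K|\one_{|y|<\tau})*f_1\|_{L^\kappa(\R^N)}\le C\tau^{N/\kappa}T.
\]
By Chebyshev's inequality, this convolution is at most $CT$ outside a set of measure at most $\tau^N/2$. By \eqref{dual},
\[
(|K|\one_{|y|<\tau})*(f_2+f_3)\le C\tau^{1/q}F^*(\tau)\le CT .
\]
This proves \eqref{near}. We also obtain from \eqref{dual}
\[
(|K|\one_{|y|\ge\tau})*f_1\le C\tau^{-1/q'}\int_{E_\tau}F\le CT,\qquad
(|K|\one_{|y|<2})*f_3\le CF^*(2)\le CT .
\]
If $f$ vanishes outside a set $\Omega$ with $|\Omega|\le1$, then H\"older's inequality yields
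\[
(|K|\one_{|y|\ge2})*f_3\le\|K\one_{|y|\ge2}\|_{\vec s_-}\|f_3\|_{\p}\|\one_\Omega\|_{L^\kappa}\le CT .
\]

The main term comes from $f_2$. The rearrangement of $(2|y|)^{-1/q'}$ is $s^{-1/q'}$. By \eqref{dual} and the Hardy--Littlewood inequality on the line,
\begin{align*}
A^{1/q}\,|K|*f_2&\le\int_0^{2-\tau}F^*(\tau+s)s^{-1/q'}ds\\
&\le\int_\tau^1F^*(s)s^{-1/q'}ds+CT=N^{-1/q'}\int_0^\xi\phi\,ds+CT .
\end{align*}
Since $\ap^{1/q'}=N^{1/q'}A^{1/q}$, these estimates add up to \eqref{oneil}.
\end{proof}

We shall combine this with Lemma 1 of \cite{Ad}, which we now recall.

\begin{thmD}
Let $1<q<\infty$, and let $k(s,\xi)\ge0$ be measurable on $\R\times[0,\infty)$. Suppose that $k\le1$ for $0<s<\xi$ and that $\sup_\xi\|k(\cdot,\xi)\|_{L^{q'}(\R\setminus[0,\xi])}=b<\infty$. Then, for all $\phi\ge0$ with $\int_\R\phi^q\le1$,
\[
\int_0^\infty\exp\Big(\Big(\int_\R k(s,\xi)\phi(s)\,ds\Big)^{q'}-\xi\Big)d\xi\le c_0(q,b).
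\]
\end{thmD}

\begin{lemma}\label{L3}
Suppose that a function $U$ satisfies \eqref{oneil} with constant $C=b$, for some $\phi\ge0$ with $\int_0^\infty\phi^q\le1$. Put $\Psi(\xi)=\xi-\ap U^*(e^{-\xi})^{q'}$. Then
\[
\int_0^\infty e^{-\theta\Psi(\xi)}d\xi\le c_0(q,b)/\theta\qquad(0<\theta\le1).
\]
\end{lemma}

\begin{proof}
Redefine $\phi$ on $(-\infty,0)$ so that $\int_\R\phi^q=1$. Then $T(\xi)$ is the $L^q$ norm of $\phi$ outside $[0,\xi]$. Let $k=1$ on $[0,\xi]$ and $k=b(\phi/T(\xi))^{q-1}$ elsewhere; if $T(\xi)=0$, use $b\one_{(-1,0)}$ for the latter. The right side of \eqref{oneil} is then $G(\xi)=\int k\phi\,ds$, and Theorem D gives the case $\theta=1$.

For general $\theta$, replace $\phi(s)$ by $\theta^{-1/q}\phi(s/\theta)$. The corresponding function $G_\theta$ satisfies $G_\theta(\theta\xi)\ge\theta^{1/q'}G(\xi)$. Theorem D for $G_\theta$ gives the claim.
\end{proof}

The last substitution is the one-dimensional form of the power change of variables which removes the weight $|x|^{-t}$ in \cite{AS,DL}.

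\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

In this section $\theta=1-t/N$.

\begin{proof}[Proof of Theorem \ref{T1}]
By dilation we may assume $|\Omega|=1$. Let $u\in C_c^\infty(\Omega)$ with $\|\nabla u\|_{\p}\le1$. By \eqref{point} and Lemma \ref{L2} with $f=|\nabla u|$, the function $u$ satisfies \eqref{oneil}. The Hardy--Littlewood inequality and Lemma \ref{L3} give
\begin{equation}\label{HL}
\int_\Omega e^{\theta\ap|u|^{q'}}\frac{dx}{|x|^t}\le C\int_0^1e^{\theta\ap u^*(s)^{q'}}s^{-t/N}ds=C\int_0^\infty e^{-\theta\Psi}d\xi\le C .
\end{equation}
In particular $\|u\|_{L^1}\le C\|\nabla u\|_{\p}$, so $W_0^{1,\p}(\Omega)$ is a space of functions. Fatou's lemma extends \eqref{main} to the whole of this space.

For sharpness we may assume, after a dilation, that $\overline{B_1}\subset\Omega$. Consider Moser's functions $\ell_L=\min\{\max\{\ell,0\},L\}$. We use \eqref{dual} on the slices $e^{-L}<|y|<1$ and \eqref{far} on the slices $|y|\le e^{-L}$. This gives
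\begin{equation}\label{moser}
\|\nabla\ell_L\|_{\p}^q\le A(L+C).
\end{equation}
For $u_L=\ell_L/(A(L+C))^{1/q}$, integration over $B_{e^{-L}}$ shows that
\[
\int_\Omega e^{\alpha|u_L|^{q'}}\frac{dx}{|x|^t}\ge c\exp\Big(NL\Big(\frac{\alpha}{\ap}-\theta+o(1)\Big)\Big).
\]
If $\alpha>\theta\ap$, the right side tends to infinity with $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Fatou's lemma it is enough to take $u\in C_c^\infty(\R^N)$. Apply Lemma \ref{L2} to $f=|\nabla u|$ with the truncated kernel. For every $\xi\ge0$,
\[
|Q*u|\le C\|u\|_{\p}\le C(1-\|\nabla u\|_{\p}^q)^{1/q}\le CT(\xi).
\]
By \eqref{point}, $u$ again satisfies \eqref{oneil}. Hence the integral over $(0,1)$ in \eqref{HL} is bounded, and $u^*(1)\le C$. With $r=\max p_i$, the Hardy--Littlewood inequality gives
\[
\int_{\R^N}\Phi(\theta\ap|u|^{q'})\frac{dx}{|x|^t}\le C+C\int_1^\infty u^*(s)^r\,ds\le C+C\|u\|_{L^r}^r .
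\]
To bound the last term, we use the standard estimate
\[
|u|\le C(|x|^{1-N}\one_{B_1})*(|u|+|\nabla u|).
\]
Since $|x|^{1-N}\le\prod|x_i|^{-1/p_i'}$, this kernel belongs to $L^{\vec s}$ for $1/s_i=1/p_i'+1/r$. Young's inequality gives $\|u\|_{L^r}\le C$.

The norms $\|\ell_L\|_{\p}$ are bounded. So the functions $u_L$ are admissible once $C$ is enlarged in their definition, and they prove sharpness as before.
\end{proof}

\section{Lemmas for the existence of maximizers}

On a fixed slice $y\ne0$, define the convex functional
\[
\mathcal D(h)=[a+h]^q-[a]^q-q\int K\cdot h\,dz .
\]

\begin{lemma}\label{L4}
If $q=\max p_i$, then
\[
2^{1-q}[h]^q\le\mathcal D(h)\le C\big([a]^{q-q'}[h]^{q'}+[h]^q\big).
\]
\end{lemma}

\begin{proof}
By \eqref{dual} and Young's inequality for numbers, $\mathcal D\ge0$. We have $q\ge N\ge2$ and $q'\le p_i\le q$ for all $i$. Clarkson's inequality \cite{Cl},
\begin{equation}\label{clark}
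\|f+g\|^q+\|f-g\|^q\le2\big(\|f\|^{q'}+\|g\|^{q'}\big)^{q-1},
\end{equation}
holds for complex numbers, hence in Euclidean space. As in \cite{Bo}, it passes from a normed space $X$ to $L^p(X)$ when $q'\le p\le q$. Indeed, Minkowski's inequality bounds the norm of $\ell^q(L^p)$ by that of $L^p(\ell^q)$, and the norm of $L^p(\ell^{q'})$ by that of $\ell^{q'}(L^p)$. Thus \eqref{clark} holds for $[\,\cdot\,]$.

It follows that
\[
\mathcal D(h)\le\mathcal D(h)+\mathcal D(-h)\le2([a]^{q'}+[h]^{q'})^{q-1}-2[a]^q,
\]
which gives the upper bound. For $f=a+h$ and $g=a$, \eqref{clark} implies
\[
2^q[a+h/2]^q+[h]^q\le2^{q-1}([a+h]^q+[a]^q).
\]
Together with $\mathcal D(h/2)\ge0$, this gives the lower bound.
\end{proof}

\begin{lemma}\label{L5}
There are $c,C>0$ such that, for every compactly supported Lipschitz function $w$ with $\|\nabla w\|_{\p}\le1$ and all $\eta,\eta'>0$,
\[
|M_\eta w-M_{\eta'}w|\le C\Big|\log\frac\eta{\eta'}\Big|^{1/q'},\qquad
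\int_{B_\eta}e^{c|w-M_\eta w|^{q'}}dx\le C|B_\eta| .
\]
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{rep}, \eqref{dual} and H\"older's inequality. For the second we may take $\eta=1$. We have $|\nabla(Q*w)|\le C$, and $|(Q*w)(0)-M_1w|\le C$ by the first estimate. By \eqref{point},
\[
|w-M_1w|\le(|K|\one_{|y|<2})*|\nabla w|+C\quad\text{on }B_1 .
\]
Now apply Lemmas \ref{L2} and \ref{L3}.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We may assume $\operatorname{diam}\Omega\le1$, so that $|\Omega|\le1$. The only regularity of $\Omega$ that we use is
\begin{equation}\label{dens}
|B(x,r)\setminus\Omega|\ge c\,r^N\qquad(x\notin\Omega,\ 0<r\le1).
\end{equation}
For $s\in\R$ and $L>0$, put $H(s,L)=|s|^{q'}L^{1-q'}$. This function is convex and homogeneous of degree one, so
\begin{equation}\label{sub}
H(s_1+s_2,L_1+L_2)\le H(s_1,L_1)+H(s_2,L_2).
\end{equation}
By \eqref{const}, $\ap|u|^{q'}=NH(v,L)$ when $u=v/(AL)^{1/q}$. Hence, for $v\in W_0^{1,\p}(\Omega)$,
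\begin{equation}\label{adm}
\int_\R[\nabla v]^q\,dy\le L\quad\Longrightarrow\quad\int_\Omega e^{NH(v,L)}dx\le S .
\end{equation}
Lipschitz functions vanishing outside $\Omega$ belong to $W_0^{1,\p}(\Omega)$, by truncation and mollification.

Take a maximizing sequence $u_k\in C_c^\infty(\Omega)$ with $\|\nabla u_k\|_{\p}=1$. The space $L^{\p}$ is reflexive \cite{BP}, and $u_k$ is bounded in $W_0^{1,\min p_i}(\Omega)$. So a subsequence converges weakly and almost everywhere to some $u$ with $\|\nabla u\|_{\p}\le1$. If the functions $e^{\ap|u_k|^{q'}}$ are uniformly integrable, then $u$ is a maximizer by Vitali's theorem. We assume that they are not, and derive a contradiction.

Below, $J$ is a large number, and $k$ is taken large depending on $J$. The constants $c,C$ depend on neither $k$ nor $J$.

\medskip
\noindent\textbf{Step 1. The sequence is close to a logarithm.}
Let $\Psi_k$, $\phi_k$ and $T_k$ be associated with $u_k$ as in Lemmas \ref{L2} and \ref{L3}. Along a subsequence there are $\xi_k'\to\infty$ with $\int_{\xi_k'}^\infty e^{-\Psi_k}\ge c$. Since $\int_0^\infty e^{-\Psi_k/2}\le C$, there is $\xi=\xi_k\ge\xi_k'$ with $\Psi_k(\xi)\le C$. With $T=T_k(\xi)$, \eqref{oneil} and H\"older's inequality give
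\[
(\xi-C)^{1/q'}\le\xi^{1/q'}(1-T^q)^{1/q}+CT .
\]
Hence $\xi T^q\le C+C\xi^{1/q}T$, and so $T\le C\xi^{-1/q}$.

Put $L=\xi/N$ and $\varepsilon=e^{-L}$. The set where $|u_k|\ge u_k^*(\varepsilon^N)$ has measure at least $\varepsilon^N$. It therefore contains a point at which \eqref{near} holds for $f=|\nabla u_k|$. We translate this point to the origin, so that $0\in\Omega\subset B_1$, and choose the sign of $u_k$ so that $u_k(0)>0$. By \eqref{rep},
\[
M_\varepsilon u_k\ge u_k^*(\varepsilon^N)-CT\ge A^{-1/q}(L-C)^{1/q'}-CL^{-1/q}.
\]
Thus $v=(AL)^{1/q}u_k$ satisfies
\begin{equation}\label{v}
\int_\R[\nabla v]^q\,dy=L,\qquad L-C\le M_\varepsilon v\le L,\qquad M_1v=0 .
\end{equation}
The upper bound on $M_\varepsilon v$ follows from \eqref{rep}, \eqref{dual} and H\"older's inequality. By \eqref{dual} and \eqref{rep},
\[
\int_{\varepsilon<|y|<1}\mathcal D(\nabla v-a)\,dy+\int_{|y|<\varepsilon}[\nabla v]^q\,dy=q(L-M_\varepsilon v).
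\]
Lemma \ref{L4} now gives
\begin{equation}\label{close}
\int_{\varepsilon<|y|<1}[\nabla v-a]^q\,dy+\int_{|y|<\varepsilon}[\nabla v]^q\,dy\le C .
\end{equation}

Let $w=v-\ell_L$. By \eqref{close} and \eqref{far}, $\|\nabla w\|_{\p}\le C$. By \eqref{rep}, \eqref{dual} and \eqref{far}, $M_\varepsilon\ell_L=L+O(1)$. So $M_\varepsilon w=O(1)$ and $M_1w=0$. For $0\le i\le L$ and $n_i=\min\{i,L-i\}$, Lemma \ref{L5} yields
\begin{equation}\label{w}
|M_{e^{-i}}w|\le C(1+n_i)^{1/q'},\qquad\int_{B_{e^{-i}}}e^{c|w-M_{e^{-i}}w|^{q'}}dx\le Ce^{-Ni}.
\end{equation}

We claim that there is $r_*>0$, independent of $k$, with
\begin{equation}\label{inside}
B_{r_*}\subset\Omega,\qquad \int_{|y|\ge r_*}|v|^{q'}dx\ge c .
\end{equation}
If $B_{e^{-i}/2}\not\subset\Omega$, then by \eqref{dens} we have $w\le-i$ on a fixed fraction of $B_{e^{-i}}$. By \eqref{w} this forces $i\le C$, which proves the first assertion. Next, \eqref{rep} and \eqref{close} give $M_{e^{-i}}v\ge i-Ci^{1/q'}\ge1$ for all $i$ in a fixed interval $[i_0,i_0+1]$. The density $P$ is bounded on $B_1\cap\{|y|\ge e^{-i_0-1}\}$, so integration in $i$ proves the second assertion.

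\medskip
\noindent\textbf{Step 2. Choice of two scales.}
Put $d(y)=|y|[\nabla v-a]^q$ and
\[
\Theta(\eta)=d(\eta)+d(-\eta)+\int_{|y|<8\eta}d(y)\Big(\frac{|y|}{\eta}\Big)^{1/q}\frac{dy}{|y|}.
\]
For $|y|<\varepsilon$ we have $d(y)\le C(1+|y|[\nabla v]^q)$. Fubini's theorem and \eqref{close} therefore give $\int_\varepsilon^{1/8}\Theta(\eta)\,d\eta/\eta\le C$. Since $\int_J^{J^2}dj/j=\log J$, there is $j\in[J,J^2]$ such that
\[
\Theta(e^{-j})+\Theta(e^{j-L})\le C\delta^q,\qquad\text{where }\delta=(j\log J)^{-1/q}.
\]
Note that every quantity of the form $e^{-cj}$ is $O(\delta^q)$, and that $\delta^q\le\delta^{q'}\le\delta$. Set
\[
\eta=e^{-j},\qquad \Lambda=L-2j,\qquad\lambda=e^{-\Lambda},\qquad V(x)=v(\lambda x).
\]
We are going to remove the slices $\lambda\eta<|y|<\eta$ of $v$.

By scaling, $|y|[\nabla V-a]^q=d(\lambda y)$. Let $D(y)=d(y)+d(\lambda y)$, and let $d\nu=(|y|/\eta)^{1/q}dy/|y|$ on $|y|<8\eta$. The total mass of $\nu$ is a constant, and
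\begin{equation}\label{good}
D(\eta)+D(-\eta)+\int D\,d\nu\le C\delta^q .
\end{equation}
Since $q'/q^2<1$, H\"older's inequality gives, uniformly in $y$,
\begin{equation}\label{log}
\int_{|s|<8\eta}\Big(1+\log_+\frac{\eta}{|y-s|}\Big)\Big(\frac{D(s)}{|s|}\Big)^{1/q}ds\le C\delta\eta^{1/q'} .
\end{equation}

\medskip
\noindent\textbf{Step 3. The competitor.}
On the strip $|y|\le\eta$, let
\[
If(z,y)=\frac{\eta+y}{2\eta}f(z,\eta)+\frac{\eta-y}{2\eta}f(z,-\eta),\qquad g=I(v-V).
\]
The field $\nabla_zIf$ is a convex combination of $\nabla_zf(\cdot,\pm\eta)$, and $\partial_yIf$ is the average of $\partial_yf$ across the strip. By \eqref{good} and \eqref{log},
\begin{equation}\label{g}
[\nabla g]+[\nabla I(v-\ell)]\le C\delta\eta^{-1/q},\qquad [V-IV]\le\int_{-\eta}^{\eta}[\nabla V]\,dy\le C\eta^{1/q'}
\end{equation}
on every slice of the strip.

Let $\rho=\sqrt\eta$. Choose a smooth $\chi(z)\in[0,1]$ with $\chi=1$ for $|z|\le\rho$, $\chi=0$ for $|z|\ge2\rho$, and $|\nabla\chi|\le2/\rho$. Let
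\[
\Sigma=\{x\notin\Omega:\ |y|\le\eta\},\qquad\psi=\max\{0,1-\operatorname{dist}(\cdot,\Sigma)/\eta\}.
\]
For large $J$, \eqref{inside} shows that all points within $7\eta$ of $\Sigma$ have $|z|>2\rho$. Define
\[
\tilde v=\begin{cases}(1-\psi)v,&|y|\ge\eta,\\ (1-\psi)Iv+\chi\,(V-IV),&|y|<\eta.\end{cases}
\]
This function is Lipschitz and vanishes outside $\Omega$. It equals $v$ for $|y|\ge2\eta$, and it equals $V+g$ for $|y|<\eta$, $|z|\le\rho$.

For $|y|<2\eta$ we write $\nabla\tilde v=W+R$. Here $W=(1-\psi)\nabla v$ and $R=-v\nabla\psi$ if $|y|>\eta$. If $|y|<\eta$, then $W=\chi\nabla V$ and
\[
R=\chi\nabla g+(1-\chi-\psi)\nabla Iv+(V-IV)\nabla\chi-(Iv)\nabla\psi .
\]
We claim that, for almost every such $y$,
\begin{equation}\label{WR}
|y|[W-a]^q\le C(D(y)+\delta^q),\qquad [R]\le C\delta\eta^{-1/q}.
\end{equation}
The first bound follows from \eqref{far}, because $\rho^{-1/q}\le C\delta\eta^{-1/q}$. The terms of $R$ without $\nabla\psi$ are controlled by \eqref{g}, \eqref{far} and $|\nabla I\ell|\le1/|z|$.

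For the remaining terms, let $\Sigma'$ be the set of points within $3\eta$ of $\Sigma$. If $x\in\Sigma'$, then by \eqref{dens} the function $v$ vanishes on a fixed fraction of $B(x,4\eta)$. By \cite[Lemma 7.16]{GT},
\[
|v(x)|\le C\int_{B(x,4\eta)}|\nabla v(x')|\,|x-x'|^{1-N}dx'.
\]
These balls lie in $\{|y|<8\eta,\ |z|>\rho\}$. The integral of the kernel over the slice at height $s$ is at most $C(1+\log_+(\eta/|y-s|))$. Minkowski's inequality, \eqref{log} and \eqref{far} give $[v\one_{\Sigma'}]\le C\delta\eta^{1/q'}$ on every slice. Now $|\nabla\psi|\le1/\eta$, and on the support of $\psi$ the function $Iv$ involves only values of $v$ on $\Sigma'$. This completes the proof of \eqref{WR}.

\medskip
\noindent\textbf{Step 4. The energy of the competitor.}
Let $\vartheta=(|y|/2\eta)^{1/q}$ and $Z=D(y)+\delta^q$. Since $\mathcal D$ is convex and nonnegative,
\[
\mathcal D(W+R-a)\le\mathcal D(W-a)+\vartheta\,\mathcal D(W-a+R/\vartheta).
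\]
By \eqref{WR}, $|y|[W-a+R/\vartheta]^q\le CZ$. Lemma \ref{L4} therefore gives
\[
[W+R]^q\le[W]^q+q\int K\cdot R\,dz+C\frac{\vartheta}{|y|}\big(Z^{q'/q}+Z\big).
\]
We integrate over $|y|<2\eta$. By \eqref{good} and Jensen's inequality, the last term contributes at most $C\delta^{q'}$.

For $|z|\le\rho$ we have $R=\nabla g\,\one_{|y|<\eta}$. By \eqref{tail}, \eqref{g} and \eqref{WR},
\[
\int_{|y|<2\eta}K\cdot R\,dx=\mu+O(\delta^{q'}),\qquad\text{where }\mu=\int_{|y|<\eta}K\cdot\nabla g\,dx=O(\delta).
\]
Finally, $[W]\le[\nabla V]$ for $|y|<\eta$ and $[W]\le[\nabla v]$ for $|y|>\eta$. Put $E=\int_{\lambda\eta<|y|<\eta}[\nabla v]^q\,dy$. By dilation invariance, for a suitable constant $C_1$,
\begin{equation}\label{energy}
\int_\R[\nabla\tilde v]^q\,dy\le\tilde L:=L-E+q\mu+C_1\delta^{q'} .
\end{equation}
By \eqref{close} and \eqref{dual}, $(L-E)^{1/q}=(2j)^{1/q}+O(1)$. Hence $j\le\tilde L\le3j$ for large $J$.

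\medskip
\noindent\textbf{Step 5. The inner part loses little.}
Let $m=M_{\lambda\eta}v-M_\eta v$. By \eqref{rep}, \eqref{dual} and H\"older's inequality, $H(m,E)\le\Lambda$. By \eqref{close}, $m=\Lambda+O(L^{1/q'})$. Thus $m/E\to1$ as $k\to\infty$ with $J$ fixed.

Since $M_\eta g=-m$, formula \eqref{rep} gives $g(0)=\mu-m$. By \eqref{g}, the integral of $|\nabla g|$ over any ball of radius $r$ in the strip is at most $C\delta\eta^{-1/q}r^{N-1+1/q}$. Morrey's lemma \cite[Theorem 7.19]{GT} gives
\[
-g=m-\mu+O(\delta^{q'})\quad\text{on }B_{\eta^{3/2}} .
\]
The gradient of $H$ is homogeneous of degree zero and equals $(q',1-q')$ at $(1,1)$. Also $L-\tilde L=E-q\mu-C_1\delta^{q'}$. So, on this ball and for large $k$,
\[
H(g,L-\tilde L)\le H(m,E)-q'\mu+(q'-1)q\mu+C\delta^{q'}\le\Lambda+C\delta^{q'} .
\]
The terms linear in $\mu$ cancel because $(q'-1)q=q'$. Since $V=\tilde v-g$ on the ball, \eqref{sub} gives $H(V,L)\le H(\tilde v,\tilde L)+\Lambda+C\delta^{q'}$ there. With $r_0=\lambda\eta^{3/2}=e^{-L+j/2}$, a change of variables yields
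\begin{equation}\label{inner}
\int_{B_{\eta^{3/2}}}e^{NH(\tilde v,\tilde L)}dx\ge e^{-C\delta^{q'}}\int_{B_{r_0}}e^{NH(v,L)}dx .
\end{equation}

\medskip
\noindent\textbf{Step 6. The middle part is negligible.}
Let $G=\{x\in\Omega:\ |y|<2\eta,\ |x|\ge r_0\}$. It is covered by the sets $G_i=G\cap\{e^{-i-1}<|x|\le e^{-i}\}$, where $i$ is an integer and $0\le i\le L-j/2$.

Fix $L_0$ so large that $2NL_0^{1-q'}$ is smaller than the constant $c$ in \eqref{w}. Since $q'\le2$, we have $H(i,L)\le i-\frac12(q'-1)n_i$. The gradient of $H$ is bounded where $|s|\le2L$. So on $G_i$, \eqref{sub} and \eqref{w} give
\begin{align*}
H(v,L)&\le H\big(i+C(1+n_i)^{1/q'},L-L_0\big)+H(w-M_{e^{-i}}w,L_0)\\
&\le i-cn_i+C+H(w-M_{e^{-i}}w,L_0).
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{w},
\[
\int_{G_i}e^{NH(v,L)}dx\le Ce^{-cn_i}\big(e^{Ni}|G_i|\big)^{1/2}.
\]
If $i\le j/2$, then $e^{Ni}|G_i|\le C\eta e^i\le Ce^{-j/2}$. Otherwise $n_i\ge j/2$. Summing over $i$, we get
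\begin{equation}\label{middle}
\int_Ge^{NH(v,L)}dx\le Ce^{-cj}\le C\delta^{q'} .
\end{equation}

\medskip
\noindent\textbf{Step 7. The outer part gains.}
On $\Omega'=\Omega\cap\{|y|\ge2\eta\}$ we have $\tilde v=v$. By \eqref{inside} and $\tilde L\le3j$, for large $k$,
\begin{equation}\label{outer}
\int_{\Omega'}\big(e^{NH(\tilde v,\tilde L)}-e^{NH(v,L)}\big)dx\ge N\big(\tilde L^{1-q'}-L^{1-q'}\big)\int_{\Omega'}|v|^{q'}dx\ge c\,j^{-\frac1{q-1}} .
\end{equation}

The sets $B_{r_0}$, $G$ and $\Omega'$ partition $\Omega$. The sets $B_{\eta^{3/2}}$ and $\Omega'$ are disjoint subsets of $\Omega$. We apply \eqref{adm} to $\tilde v$, which is allowed by \eqref{energy}, and add \eqref{inner}, \eqref{middle} and \eqref{outer}. Since $\delta^{q'}=(j\log J)^{-1/(q-1)}$, we obtain
\[
S\ge\int_\Omega e^{\ap|u_k|^{q'}}dx+j^{-\frac1{q-1}}\Big(c-C(\log J)^{-\frac1{q-1}}\Big).
\]
Fix $J$ so large that the last bracket is at least $c/2$, and let $k\to\infty$. Since $j\le J^2$, we get $S\ge S+\frac c2J^{-2/(q-1)}$. This is impossible, because $S<\infty$ by Theorem \ref{T1}. The proof of Theorem \ref{T3} is complete. \qed

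\end{document}
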